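\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Greedy polyominoes on random Voronoi tilings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
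\maketitle

\begin{abstract}
Consider the Voronoi tiling of a Poisson random set in $\RR^d$, $d\geq2$, whose intensity is comparable to Lebesgue measure, and give a tile with $r$ faces the weight $f(r)$. Pimentel and Rossignol bounded the tail of the largest weight $F_n$ of a connected union of $n$ tiles containing the origin, and deduced that $\EE F_n$ grows linearly. We give a short and self-contained proof of their theorem. It attaches a dyadic cube to each tile and computes one expectation; neither percolation theory nor chaining is used. The resulting bound is also stronger: for $f(r)=r^p$, the exponent $1/(p+2)$ in the tail becomes $1/(p+1)$.
\end{abstract}

\section{Introduction}

Put independent, identically distributed weights on the sites of $\ZZ^d$. Cox, Gandolfi, Griffin and Kesten \cite{CGGK} proved that, under a moment condition, the heaviest connected set of $n$ sites containing the origin, the \emph{greedy animal}, has weight $O(n)$. Martin \cite{Martin} weakened the condition and simplified the proof, and the exact condition was recently found by Baslingker, Spivak and Vir\'ag \cite{BSV}.

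Pimentel and Rossignol \cite{PR} studied \emph{greedy polyominoes}, where the sites are replaced by the tiles of a Poisson-Voronoi tiling and the weight of a tile is a function $f$ of its number of faces. Here the graph is random and the weights depend on each other at all distances. Their main theorem is a deviation inequality for the weight of a greedy polyomino, which they used to show that first-passage times on the Poisson-Delaunay graph have at most linear variance.

The purpose of this paper is to prove that theorem by an elementary argument. We obtain it in full, with a better rate of decay, as Theorem \ref{thm:main} below. For polynomial weights it reads as follows; the exponent in \cite{PR} is $1/(p+2)$.

\begin{corollary}\label{cor:power}
Fix $p\geq0$, give a tile with $r$ faces the weight $r^p$, and let $F_n$ be the weight of a greedy polyomino of size $n$. There are positive constants $z_0$ and $c_0$ such that
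\[
\PP(F_n>nz)\leq \exp\big\{-c_0(nz)^{1/(p+1)}\big\}\qquad\text{for all } n\geq1,\ z\geq z_0 .
\]
\end{corollary}

The only earlier proof that we know is that of \cite{PR}. It compares the tiling with $3^d$ site percolation schemes, invokes the exponential decay of subcritical clusters, and then carries out the chaining argument of \cite{CGGK} for weights attached to clusters. It also needs two results of Pimentel \cite{Pimentel}: a correlation inequality for clusters, obtained from Reimer's inequality, and a tail bound for the number of boxes met by a polyomino, obtained by domination by product measures. The present proof needs none of these. The bound on the number of boxes is recovered as a by-product (Proposition \ref{prop:boxes}).

Several of our ingredients have precedents. Bounding degrees by counting points in a region enclosed by well-filled boxes is the starting point of \cite{PR}. Selecting maximal dyadic cubes goes back to Calder\'on and Zygmund \cite{CZ}. Dembin and Severo \cite{DS} extract disjoint bad balls of different sizes to gain independence in a Poisson-Voronoi tiling, and Can, Nakajima and Nguyen \cite{CNN} combine a random local scale with lattice animal bounds in first-passage percolation. The walk around a spanning tree is standard for lattice animals \cite{CGGK,Martin}. Sums over ordered tuples of points, penalized by the length of the route through them, appear in Gou\'er\'e and Marchand \cite{GM} and in \cite{BSV}. Ranking the weights by size is a familiar device in last-passage percolation with heavy tails \cite{HM,BT}. What we add is a choice of cubes which controls degrees, diameters and dependence at once, and a penalty which handles all scales in one sum.

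Section \ref{sec:def} contains the definitions and the statements, and Section \ref{sec:proofs} the proofs. Section \ref{sec:app} gives an application to self-avoiding paths.

\section{Definitions and main results}\label{sec:def}

\subsection{The tiling and its polyominoes}

Fix $d\geq2$. We write $|B|$ for the Lebesgue measure of $B\subset\RR^d$ and $\|\cdot\|$ for the Euclidean norm. Let $\N$ be a Poisson random set in $\RR^d$ whose intensity $\mu$ satisfies, for some $c_\mu\geq1$ and every measurable $B$,
\[
c_\mu^{-1}|B|\leq\mu(B)\leq c_\mu|B| .
\]
The number of points of $\N$ in $B$ is written $|B|_\N$. The \emph{tile} of $v\in\N$ is the closed convex set
\[
C_v=\{y\in\RR^d:\ \|y-v\|\leq\|y-u\|\text{ for all }u\in\N\},
\]
and $d_\N(v)$ is the number of its $(d-1)$-dimensional faces. A \emph{polyomino} of size $n$ is a connected union of $n$ tiles, and $\Pi_n$ is the set of those which contain the origin. A \emph{weight function} is a nondecreasing map $f:[1,\infty)\to[1,\infty)$, and the quantity of interest is
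\[
F_n=F_n(f,\N)=\max_{\P\in\Pi_n}\ \sum_{v\in\N\cap\P}f(d_\N(v)).
\]
The following notation is taken from \cite{PR}.

\begin{definition}
For a strictly increasing $h:[1,\infty)\to[1,\infty)$, put $h^{-1}(y)=\sup\{x\geq1: h(x)<y\}$, with $\sup\emptyset=1$. For a weight function $f$, set
\[
g(x)=xf(x),\qquad \hat f=g^{-1},\qquad f^*=\hat f\circ\big(y\mapsto y\hat f(y)\big)^{-1}.
\]
Call $f$ \emph{$b$-nice} if $\liminf_{y\to\infty}\hat f(y)/\log y\geq b$.
\end{definition}

The function $\hat f$ is nondecreasing and $\hat f(g(x))=x$. Since $y\hat f(y)\geq y$, we also have $f^*\leq\hat f$ on $[1,\infty)$.

\begin{theorem}\label{thm:main}
There are $c_1,c_2,c_3\in(0,\infty)$, depending only on $d$ and $c_\mu$, with the following property. For each $c_1$-nice weight function $f$ there are $z_1,c_4\in(0,\infty)$ such that, for all $n\geq1$ and $z\geq z_1$,
\begin{equation}\label{eq:tail}
\PP(F_n>nz)\leq\exp\{-c_2\hat f(c_3nz)\}\leq\exp\{-c_2f^*(c_3nz)\},
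\end{equation}
and
\begin{equation}\label{eq:mean}
f(3)\leq\liminf_{n\to\infty}\frac{\EE F_n}{n}\leq\limsup_{n\to\infty}\frac{\EE F_n}{n}<c_4 .
\end{equation}
\end{theorem}

The main theorem of \cite{PR} consists of \eqref{eq:mean} and the bound by $f^*$ in \eqref{eq:tail}.

\begin{example}
The function $f(x)=x^p$ is $b$-nice for all $b$, with $\hat f(y)=y^{1/(p+1)}$ and $f^*(y)=y^{1/(p+2)}$. Corollary \ref{cor:power} follows.
\end{example}

\begin{example}
For $f(x)=e^{x/b}$ one has $\hat f(y)\sim b\log y$. The theorem therefore covers exponential weights with $b\geq c_1$, for which the bound is a negative power of $nz$.
\end{example}

\subsection{The Delaunay graph}

The Delaunay graph $\D(\N)$ joins two points of $\N$ when their tiles have a common $(d-1)$-dimensional face, so that $d_\N(v)$ is the degree of $v$. Let $\SA_n$ be the set of its self-avoiding paths with $n$ vertices which start at the point of $\N$ nearest to the origin. For such a path $\phi$, let $\Gamma(\phi)$ be the set of $x\in\RR^d$ for which $\phi$ is no longer a path of $\D(\N\cup\{x\})$. For a polyomino $\P$, let $\beta(\P)$ be the number of boxes $\z+[-1/2,1/2)^d$, $\z\in\ZZ^d$, that it meets. Our argument also yields the next two estimates, due to \cite{Pimentel} for $\beta$ and to \cite{PR} for $\Gamma$.

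\begin{proposition}\label{prop:boxes}
There are $z_2,c_5\in(0,\infty)$ such that, for all $n\geq1$ and $z\geq z_2$,
\[
\PP\Big(\max_{\P\in\Pi_n}\beta(\P)>nz\ \text{ or }\ \max_{\phi\in\SA_n}\mu(\Gamma(\phi))>nz\Big)\leq e^{-c_5nz}.
\]
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

Three difficulties must be met. The first is that degrees are dependent. In Section \ref{sec:cubes} we charge each tile to the largest nearby cube holding an abnormal number of points. Distinct cubes chosen in this way are disjoint, which gives the independence we need.

The second is that there are exponentially many polyominoes, whereas the weights need not have exponential moments. In Section \ref{sec:moment} we sum over the cubes alone, and pay only for the logarithms of the distances between them.

The third is that $n$ tiles may spread over a large region. In Section \ref{sec:main} we bound the size of this region by the very quantity we are estimating, and solve the resulting inequality.

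\subsection{Renormalization: one cube for each tile}\label{sec:cubes}

A \emph{cube} always means a set $Q=\z+[0,s)^d$ with \emph{side} $s\in\{1,2,4,\dots\}$ and \emph{corner} $\z\in s\ZZ^d$. Two cubes are either nested or disjoint. We say that $Q$ is \emph{near} a point $x$ if their $\ell^\infty$-distance is at most $ds$, and we define the enlargement
\[
Q^+=\z+[-5ds,(5d+1)s]^d .
\]
The cube $Q$ is \emph{bad} if $s=1$, or $|Q|_\N=0$, or $|Q|_\N>3c_\mu|Q|$. Otherwise it is \emph{good}. Disjoint cubes are bad independently of each other, and
\begin{equation}\label{eq:bad}
\PP(Q\text{ is bad})\leq3e^{-|Q|/c_\mu}.
\end{equation}
Indeed, the right side exceeds $1$ when $s=1$. For $s>1$, Markov's inequality applied to $e^{|Q|_\N}$ bounds the left side by $e^{-\mu(Q)}+e^{(e-1)\mu(Q)-3c_\mu|Q|}\leq2e^{-|Q|/c_\mu}$.

Given a bounded set, the number of cubes of side $s$ near one of its points is bounded uniformly in $s$. By \eqref{eq:bad} and the Borel--Cantelli lemma, almost surely every point of $\RR^d$ has only finitely many bad cubes near it. It has at least one, the unit cube containing it. For $v\in\N$ we may thus define
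\[
Q(v)=\text{a bad cube near $v$ of largest side},
\]
with ties broken arbitrarily. Put $K=3c_\mu(10d+17)^d$.

\begin{lemma}\label{lem:cubes}
Almost surely, for all $u,v\in\N$:
\begin{itemize}
\item[(i)] $Q(u)$ and $Q(v)$ are equal or disjoint;
\item[(ii)] $C_v\subset Q(v)^+$ and $d_\N(v)\leq|Q(v)^+|_\N\leq K|Q(v)|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Q(v)\subsetneq Q(u)$, then $Q(u)$ is a larger bad cube near $v$, which is impossible. This proves (i).

Let $Q=Q(v)$ have side $s$, so that all cubes near $v$ of side greater than $s$ are good. Suppose $\|y-v\|=2ds$. The cube of side $2s$ containing $y$ is near $v$, so it contains a point $w\in\N$. Then $\|y-w\|\leq2s\sqrt d<\|y-v\|$, and $y\notin C_v$. By convexity,
\begin{equation}\label{eq:radius}
\|y-v\|<2ds\qquad\text{for all }y\in C_v .
\end{equation}
If $C_u$ meets $C_v$ at $y$, then $\|u-v\|\leq2\|y-v\|<4ds$. As $Q$ is near $v$, the ball of centre $v$ and radius $4ds$ lies in $Q^+$. Hence $C_v\subset Q^+$ and $d_\N(v)\leq|Q^+|_\N$.

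Finally, every point of $Q^+$ is within $\ell^\infty$-distance $(6d+1)s\leq8ds$ of $v$. The cubes of side $8s$ which meet $Q^+$ are therefore near $v$, hence good. They cover $Q^+$ and fit in a box of side $(10d+17)s$, so $|Q^+|_\N\leq3c_\mu(10d+17)^ds^d=K|Q|$.
\end{proof}

\subsection{The first moment lemma}\label{sec:moment}

An \emph{animal} is a finite subset of $\ZZ^d$ which contains $\0$ and is connected for the nearest-neighbour relation.

\begin{lemma}\label{lem:moment}
There are a constant $K'\geq1$, depending only on $d$ and $c_\mu$, and a random variable $T\geq1$ with $\PP(T\geq t)\leq e^{-t}$ for $t>1$, such that almost surely the following holds. Whenever $Q_1,\dots,Q_k$ are disjoint bad cubes whose corners lie in an animal with at most $L$ sites,
\[
|Q_1|+\dots+|Q_k|\leq K'\Big(T+k\log\frac{eL}{k}\Big).
\]
\end{lemma}

\begin{proof}
Put $a=1/(2c_\mu)$, and define $\eps\in(0,1)$ by
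\[
3\eps\sum_{s\in\{1,2,4,\dots\}}e^{-as^d}\ \sum_{\z\in\ZZ^d}\frac1{(1+\|\z\|_1)^{d+1}}=\frac12 .
\]
Consider
\[
Z=\sum_{k\geq1}\ \sum_{(Q_1,\dots,Q_k)}\ \prod_{i=1}^k\frac{\eps\,e^{a|Q_i|}\,\mathbf 1_{\{Q_i\text{ is bad}\}}}{(1+\|\z_i-\z_{i-1}\|_1)^{d+1}},
\]
where the inner sum runs over sequences of pairwise disjoint cubes, $\z_i$ is the corner of $Q_i$, and $\z_0=\0$. The factors are independent, and by \eqref{eq:bad} the $i$th numerator has mean at most $3\eps e^{-a|Q_i|}$. After taking expectations, drop the disjointness condition and sum over the side and corner of $Q_k$, then of $Q_{k-1}$, and so on. This gives $\EE Z\leq\sum_{k\geq1}2^{-k}=1$. By Markov's inequality, $T=\max\{1,\log Z\}$ has the stated tail.

Now take cubes as in the statement. Their corners are distinct, so $k\leq L$. A walk from $\0$ around a spanning tree of the animal visits all its sites in at most $2L$ steps. Number the cubes in the order in which the walk first reaches their corners; then $\sum_i\|\z_i-\z_{i-1}\|_1\leq2L$. The term of $Z$ indexed by this sequence is at most $e^T$. Taking logarithms and using their concavity,
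\[
a\sum_{i=1}^k|Q_i|\leq T+k\log\frac1\eps+(d+1)\,k\log\Big(1+\frac{2L}k\Big).
\]
Since $\log(eL/k)\geq1$ and $\log(1+2L/k)\leq2\log(eL/k)$, we may take $K'=(2d+2+\log(1/\eps))/a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $c=2KK'$, and take $c_1=4c$, $c_2=1/c$ and $c_3=1/4$. If $f$ is $c_1$-nice, then $x=\hat f(g(x))\geq2c\log g(x)$ for all large $x$. So there is $M\geq1$ such that
\begin{equation}\label{eq:growth}
g(x)\leq Me^{x/(2c)}\qquad\text{for all }x\geq1 .
\end{equation}
We shall show that almost surely, for all $n\geq1$,
\begin{equation}\label{eq:pathwise}
F_n\leq11M^2n+2g(cT).
\end{equation}

Let $\P\in\Pi_n$. List the distinct cubes $Q(v)$, $v\in\N\cap\P$, as $Q_1,\dots,Q_m$ in order of nonincreasing volume. They are bad and disjoint, and $m\leq n$. Set
\[
x_j=K|Q_j|,\qquad G=\sum_{j=1}^mg(x_j).
\]
By Lemma \ref{lem:cubes}(ii), at most $x_j$ points $v$ have $Q(v)=Q_j$, and each of them has $d_\N(v)\leq x_j$. The weight of $\P$ is thus at most $G$.

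The same number $G$ bounds the extent of $\P$. The closed boxes $Q_j^+$ cover the connected set $\P$ and each of them meets it, so their intersection graph is connected. Their vertices are in $\ZZ^d$, so two of them which intersect share a site of $\ZZ^d$. Hence $\A=\ZZ^d\cap\bigcup_jQ_j^+$ is an animal. It contains the corners of the $Q_j$, and its number of sites is at most $\sum_j(10d+2)^d|Q_j|\leq\sum_jx_j\leq G$. Lemma \ref{lem:moment} with $L=G$ gives
\begin{equation}\label{eq:partial}
x_1+\dots+x_k\leq\frac c2\Big(T+k\log\frac{eG}k\Big)\qquad\text{for }1\leq k\leq m .
\end{equation}

Let $k$ be the largest index with $x_k>c\log(eG/k)$, or $k=0$ if there is none. If $k\geq1$, the right side of \eqref{eq:partial} is at most $(cT+kx_k)/2$, and $kx_k\leq x_1+\dots+x_k$. Therefore $x_1+\dots+x_k\leq cT$, and in all cases
\[
\sum_{j\leq k}g(x_j)\leq f(cT)\sum_{j\leq k}x_j\leq g(cT).
\]
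For $j>k$ we have $x_j\leq c\log(eG/j)$, so $g(x_j)\leq M\sqrt{eG/j}$ by \eqref{eq:growth}. Since $\sum_{j\leq n}j^{-1/2}\leq2\sqrt n$,
\[
G\leq g(cT)+2M\sqrt{eGn}\leq g(cT)+\frac G2+2eM^2n .
\]
As $G$ is finite and $4e<11$, we conclude that
\begin{equation}\label{eq:G}
G\leq11M^2n+2g(cT),
\end{equation}
which proves \eqref{eq:pathwise}.

Choose $z_1\geq22M^2$ with $\hat f(z_1/4)>c$, and let $z\geq z_1$. If $F_n>nz$, then $g(cT)>nz/4$ by \eqref{eq:pathwise}, and so $T\geq\hat f(nz/4)/c>1$. The tail bound on $T$ and the inequality $f^*\leq\hat f$ now give \eqref{eq:tail}.

Next, $\EE g(cT)\leq M\,\EE e^{T/2}<\infty$, so \eqref{eq:pathwise} gives the upper bound in \eqref{eq:mean} with $c_4=12M^2$. For the lower bound, each tile is a bounded polytope with nonempty interior. It has at least $d+1\geq3$ faces, whence $F_n\geq nf(3)$. \qed

\subsection{Proof of Proposition \ref{prop:boxes}}

Run the previous argument with $f\equiv1$, for which \eqref{eq:growth} holds with $M=2c$. By \eqref{eq:G}, every $\P\in\Pi_n$ has $G\leq44c^2n+2cT$. If the box $\z+[-1/2,1/2)^d$ meets $\P$, then it meets some $Q_j^+$, and so $\z\in\A$. Thus $\beta(\P)\leq G$.

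Let $\P$ be the union of the tiles of $\phi\in\SA_n$. By \eqref{eq:radius}, inserting a point outside $Q(v)^+$ does not change $C_v$. Hence $\Gamma(\phi)\subset\bigcup_jQ_j^+$, and $\mu(\Gamma(\phi))\leq c_\mu G$. For $z\geq z_2=88c^2c_\mu$, the event in the proposition therefore forces $T>nz/(4cc_\mu)>1$, and we may take $c_5=1/(4cc_\mu)$. \qed

\section{Application: self-avoiding paths}\label{sec:app}

Let $N_n$ be the number of paths in $\SA_{n+1}$, that is, with $n$ edges. It is shown in \cite{PR} that $\PP(\log N_n\geq u)\leq\exp\{-\mathrm{const}\cdot u^{1/3}\}$ once $u/n$ is large. Theorem \ref{thm:main} gives an almost exponential tail.

\begin{proposition}
There are $z_3\geq2$ and $c_6>0$ such that $\PP(\log N_n\geq u)\leq e^{-c_6u/\log u}$ for all $n\geq1$ and $u\geq z_3n$.
\end{proposition}

\begin{proof}
Given $\N$, simple random walk on $\D(\N)$ follows a path $(v_0,\dots,v_n)\in\SA_{n+1}$ with probability $\prod_{i<n}d_\N(v_i)^{-1}$. These probabilities add up to at most $1$, so some path has $\prod_{i<n}d_\N(v_i)\geq N_n$. Thus $\log N_n<F_n(f,\N)$ for $f(x)=1+\log x$. Since $\hat f(y)\sim y/\log y$, the claim follows from \eqref{eq:tail}.
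\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag. Sharp integral condition for linear growth of greedy lattice animals. arXiv:2611.24341 (2026).

\bibitem{BT} Q. Berger and N. Torri. Entropy-controlled last-passage percolation. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1805.11989.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund. On the existence of certain singular integrals. \emph{Acta Math.} 88 (1952), 85--139.

\bibitem{CNN} V. H. Can, S. Nakajima and V. Q. Nguyen. Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550 (2023).

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.

\bibitem{DS} B. Dembin and F. Severo. Supercritical sharpness for Voronoi percolation. arXiv:2311.00555 (2023).

\bibitem{GM} J.-B. Gou\'er\'e and R. Marchand. Continuous first-passage percolation and continuous greedy paths model: linear growth. \emph{Ann. Appl. Probab.} 18 (2008). arXiv:0707.1395.

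\bibitem{HM} B. Hambly and J. B. Martin. Heavy tails in last-passage percolation. \emph{Probab. Theory Related Fields} 137 (2007). arXiv:math/0604189.

\bibitem{Martin} J. B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.} 98 (2002), 43--66.

\bibitem{Pimentel} L. P. R. Pimentel. On some fundamental aspects of polyominoes on random Voronoi tilings. arXiv:1009.3898 (2010).

\bibitem{PR} L. P. R. Pimentel and R. Rossignol. Greedy polyominoes and first-passage times on random Voronoi tilings. \emph{Electron. J. Probab.} 17 (2012), no.~12, 1--31. arXiv:0811.0308.

\end{thebibliography}

\end{document}
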